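\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\SQ}{\mathcal{SQ}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A Sharp Almost Isometric Non-Linear Dvoretzky Theorem\\ for $\ell_p$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $2<p<\infty$ and $0<\e<1$. We prove that for large $n$, every
$n$-point metric space has a subset of size at least
$c(p)\log n/\log(2/\e)$ which embeds into $\ell_p$ with distortion
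$1+\e$, and that this is optimal up to a factor depending only on
$p$. The lower bound improves exponentially the dependence on $\e$
given by the theorem of Bourgain, Figiel and Milman, and it cannot
be attained by ultrametric subsets. The upper bound shows that the
phase transition in the metric Ramsey problem occurs at distortion
$2$ for every finite $p$, answering a question of Bartal, Linial,
Mendel and Naor. We also locate the transitions for quotients, which
were left open by Mendel and Naor.
\end{abstract}

\section{Introduction}\label{section:intro}

Dvoretzky's theorem finds, in every $n$-dimensional normed space, a
subspace of dimension $c(\e)\log n$ which is within $1+\e$ of
Euclidean space. Bourgain, Figiel and Milman~\cite{bfm} discovered
that arbitrary finite metric spaces behave in the same way, with
subsets in place of subspaces and cardinality in place of dimension.
This paper determines the size of such subsets when the target is
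$\ell_p$, $p>2$, for all distortions between $1$ and $2$.

A metric space $(M,d)$ is said to \emph{$\alpha$-embed} into $X$ if
there are $f:M\to X$ and $\lambda>0$ with
$\lambda d(x,y)\le d_X(f(x),f(y))\le\alpha\lambda d(x,y)$ for all
$x,y\in M$. Let $R_p(\alpha,n)$ be the largest $k$ for which each
$n$-point metric space contains $k$ points that $\alpha$-embed into
$\ell_p$. Define $R_{\mathrm{UM}}(\alpha,n)$ in the same way, with
ultrametrics as targets. Finite ultrametrics are isometric to subsets
of $\ell_2$, and finite subsets of $\ell_2$, or of any $L_p(\mu)$, are
isometric to subsets of $\ell_p$ (see~\cite{blmn1,dezalau}). Hence
$R_{\mathrm{UM}}\le R_2\le R_p$.

\begin{theorem}[\cite{bfm,blmn1,blmn2}]\label{thm:known}
Let $1\le p<\infty$.
\begin{enumerate}
\item For every $\alpha>1$, $R_{\mathrm{UM}}(\alpha,n)\ge c(\alpha)\log n$.
\item For every $\alpha>2$ and large $n$,
$n^{c}\le R_{\mathrm{UM}}(\alpha,n)\le R_p(\alpha,n)\le n^{C}$, where
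$0<c\le C<1$ depend only on $p$ and $\alpha$.
\item For every $1<\alpha<2^{\min\{1,2/p\}}$,
$R_p(\alpha,n)\le C(p,\alpha)\log n$.
\end{enumerate}
\end{theorem}

The exponent in the second assertion was later improved
in~\cite{mn07,naortao}. Below distortion $2$, Theorem~\ref{thm:known}
leaves two questions.

The first is the location of the phase transition. For $p\le 2$ it
is at $\alpha=2$. For $p>2$, Bartal, Linial, Mendel and
Naor~\cite{blmn2} could only place it in the interval $[2^{2/p},2]$,
and they left its position as an open problem. The same interval
appears as a gap in the work of Mendel and Naor~\cite{mn04} on
quotients of metric spaces.

The second is the dependence on $\e$ when $\alpha=1+\e$. The argument
of~\cite{bfm} produces subsets whose size is of order
$\frac{\e}{\log(2/\e)}\log n$. To guarantee $k$ points it therefore
needs $n$ to be exponential in $1/\e$. One may ask whether
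$n=(2/\e)^{Ck}$ suffices. This is the metric counterpart of the
classical question on the dependence on $\e$ in Dvoretzky's theorem
(see~\cite{milman88}).

Our main result answers both questions for $p>2$.

\begin{theorem}\label{thm:main}
For every $2<p<\infty$ there is $c(p)>0$ such that for every
$0<\e<1$ and every $n\ge n_0(p,\e)$,
$$
c(p)\,\frac{\log n}{\log(2/\e)}\le R_p(1+\e,n)\le 7\,\frac{\log n}{\log(2/\e)}.
$$
The upper bound holds for every $1\le p<\infty$.
\end{theorem}

In particular, for every finite $p$ the passage from logarithmic to
polynomial growth takes place exactly at distortion $2$.

The lower bounds in~\cite{bfm,blmn1,mn07,naortao} all come from
subsets which are close to ultrametrics. Theorem~\ref{thm:main} cannot
be proved in this way:

\begin{proposition}\label{prop:um}
There is an absolute constant $C$ such that for $0<\e<1$ and
$n\ge n_0(\e)$, $R_{\mathrm{UM}}(1+\e,n)\le C\e\log n$.
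\end{proposition}

\medskip

We next turn to quotients, in the sense of~\cite{mn04}. Partition a
finite metric space $M$, give each pair of parts $U,V$ the weight
$\min\{d(x,y);\ x\in U,\ y\in V\}$, and take the resulting shortest
path metric on the parts. This is a \emph{$Q$ space} of $M$. A $Q$
space of a subset is a \emph{$QS$ space}, and a subset of a $Q$ space
is an \emph{$SQ$ space}. The functions $\Q_p,\QS_p,\SQ_p$ are defined
like $R_p$, with these spaces replacing subsets.

\begin{theorem}\label{thm:quotients}
For every $1\le p<\infty$ and $1\le\alpha<2$ there is $\eta>0$ such
that for all large $n$,
$$
\max\{\Q_p(\alpha,n),\QS_p(\alpha,n),\SQ_p(\alpha,n)\}\le n^{1-\eta}.
$$
\end{theorem}

This was proved in~\cite{mn04} for $\alpha<2^{\min\{1,2/p\}}$.
Combined with the other results of that paper, it gives the complete
picture shown in Table~\ref{tb:summary}.

\begin{table}[ht]
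\begin{center}
\begin{tabular}{|l||c|c|c|}\hline
 & \multicolumn{3}{c|}{Distortion}\\
 & $(1,2^{1/p})$ & $(2^{1/p},2)$ & $(2,\infty)$\\ \hline\hline
$R_p$ & \multicolumn{2}{c|}{logarithmic} & polynomial\\ \hline
$\Q_p$ & constant & polynomial & proportional\\ \hline
$\QS_p$, $\SQ_p$ & \multicolumn{2}{c|}{polynomial} & proportional\\ \hline
\end{tabular}
\end{center}
\caption{Growth in $n$ for $2<p<\infty$. The entries for distortions
in $[2^{2/p},2)$ are new.}\label{tb:summary}
\end{table}

We do not determine the dependence on $\e$ for $1\le p\le 2$. There
the ratio $R_p(1+\e,n)/\log n$ is only known to lie, up to constants,
between $\e/\log(2/\e)$ and $1/\log(2/\e)$.

\medskip

The upper bounds in~\cite{blmn2,mn04} rest on complete bipartite
graphs, which cannot give more than $2^{2/p}$ (see
Remark~\ref{rem:bipartite}). We replace them by half graphs, which
are excluded from $L_p$ by the stability theorem of Krivine and
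Maurey~\cite{km}.

For the lower bound, recall that the argument of~\cite{bfm} repeatedly
chooses a point and keeps only the points at a common distance from
it. This costs a factor of about $\e$ per point. The real loss comes
at the end, when only an $\e$ fraction of the chosen points is kept
so that distances of the same scale agree. We instead choose large
blocks of points at a time, using dependent random choice
(see~\cite{foxsudakov}), and construct the blocks recursively. When
$p>2$, the distances between $N$ blocks need only agree up to a
factor $1+c/\log N$, however small $\e$ is.

Section~\ref{section:upper} contains the upper bounds.
Section~\ref{section:gluing} gives the embeddings into $L_p$, and
Section~\ref{section:lower} proves the lower bound in
Theorem~\ref{thm:main}. We write $[k]=\{1,\ldots,k\}$.

\section{Upper Bounds}\label{section:upper}

Throughout this section $1\le p<\infty$. We use two classical facts.
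An ultrapower of $\ell_p$ is isometric to a space
$L_p(\mu)$~\cite{dck}. Moreover, $L_p(\mu)$ is \emph{stable}~\cite{km}:
for bounded sequences $(x_i),(y_j)$ in it,
$$
\lim_{i\to\infty}\lim_{j\to\infty}\|x_i-y_j\|=
\lim_{j\to\infty}\lim_{i\to\infty}\|x_i-y_j\|
$$
whenever both sides exist.

\begin{lemma}\label{lem:ladder}
For every $\gamma>1$ there is an integer $m=m(p,\gamma)$ such that no
$t>0$ and $x_1,\ldots,x_m,y_1,\ldots,y_m\in\ell_p$ satisfy
\begin{equation}\label{eq:ladder}
\|x_i-y_j\|_p\le t\ \text{ for } i\le j,\qquad
\|x_i-y_j\|_p\ge\gamma t\ \text{ for } i>j.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that such points exist for every $m$. Normalize them so that
$t=1$ and $x_1=0$. Then $\|y_j\|_p\le1$, and
$\|x_i\|_p\le\|y_m\|_p+1\le2$. Passing to an ultrapower, we get
bounded infinite sequences in some $L_p(\mu)$ which satisfy
(\ref{eq:ladder}) with $t=1$. Along a subsequence both iterated limits
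exist. One is at most $1$ and the other is at least $\gamma$, which
contradicts stability.
\end{proof}

An \emph{$m$-ladder} in a graph consists of distinct vertices
$x_1,\ldots,x_m,y_1,\ldots,y_m$ such that $x_iy_j$ is an edge exactly
when $i\le j$. The next lemma is standard; a stronger form appears
in~\cite{abbm}.

\begin{lemma}\label{lem:count}
For fixed $m$, the number of graphs on $[k]$ with no $m$-ladder is
$e^{o(k^2)}$.
\end{lemma}

\begin{proof}
Fix $g$ and split $[k]$ into $\lceil k/g\rceil$ sets of size at most
$g$. Let $I$ be one of them, and let $\mathcal F$ be the family of
traces on $I$ of the neighborhoods of the vertices outside $I$. If
$\mathcal F$ shattered an $m$-point set there would be an $m$-ladder.
So $|\mathcal F|\le(g+1)^m$ by the Sauer--Shelah
lemma~\cite{sauer,shelah}. The edges meeting $I$ are determined by the
edges inside $I$, the family $\mathcal F$, and one member of
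$\mathcal F$ for each vertex outside $I$. The number of graphs is thus
at most
$$
\big(2^{g^2}2^{2^g}(g+1)^{mk}\big)^{\lceil k/g\rceil}.
$$
Let $k\to\infty$ and then $g\to\infty$.
\end{proof}

For $\alpha=1+\e\in(1,2)$ put
$$
q=\left\lceil\frac{\log2}{\log\alpha}\right\rceil,\qquad \beta=2^{1/(q-1)}.
$$
Then $q\ge\max\{2,(\log 2)/\e\}$ and $\beta>\alpha$. Any assignment of
distances from $\{1,\beta,\ldots,\beta^{q-1}\}\subseteq[1,2]$ is a
metric.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $d$ be such a metric on $[k]$, and suppose that
$d(x,y)\le\|f(x)-f(y)\|_p\le\alpha d(x,y)$ for some $f:[k]\to\ell_p$.
For $0\le i\le q-2$ consider the graph $\{d\le\beta^i\}$. Its edges
are mapped to distance at most $\alpha\beta^i$, and its non-edges to
distance at least $\beta^{i+1}$. By Lemma~\ref{lem:ladder} it has no
$m(p,\beta/\alpha)$-ladder. These $q-1$ graphs determine $d$, so by
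Lemma~\ref{lem:count} only $e^{o(k^2)}$ such metrics $\alpha$-embed
into $\ell_p$.

Now choose the distances on $[n]$ independently and uniformly from the
$q$ allowed values. The expected number of $k$-tuples of distinct
points which $\alpha$-embed into $\ell_p$ is at most
$n^ke^{o(k^2)}q^{-\binom k2}$. Therefore
$$
R_p(\alpha,n)\le(2+o(1))\frac{\log n}{\log q}\qquad(n\to\infty).
$$
Since $q^3\ge(4\log2)/\e\ge2/\e$, the stated bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:um}]
Let $h=\lfloor q/2\rfloor$ and $N=\lceil n^{1/h}\rceil$. There are at
most $k^k$ equivalence relations on $k$ points. So for large $N$, a
random $\{0,1\}$-coloring $\chi$ of the pairs in $[N]$ has, with
positive probability, no set of more than $3\log_2N$ points on which
color $0$ is a disjoint union of cliques. Fix such a coloring. For
distinct $x,y\in[N]^h$ put $d(x,y)=\beta^{2(i-1)+\chi(x_i,y_i)}$, where
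$i$ is the first coordinate in which they differ.

Suppose that $S\subseteq[N]^h$, $|S|\ge2$, $\alpha$-embeds into an
ultrametric. On $S$ we have $d(x,y)\le\alpha\max\{d(x,z),d(y,z)\}$, and
as $\alpha<\beta$, $S$ is itself an ultrametric. Let $i$ be the first
coordinate which is not constant on $S$. If distinct $x,y\in S$ had
$x_i=y_i$, any $z\in S$ with $z_i\ne x_i$ would violate the ultrametric
inequality. Thus the $i$th coordinates are distinct, and on them color
$0$ is a disjoint union of cliques. Hence
$|S|\le3\log_2N\le C\e\log n$.
\end{proof}

The next proof is the random graph argument of~\cite{mn04}, applied to
a different forbidden graph.

\begin{proof}[Proof of Theorem~\ref{thm:quotients}]
We view a graph as a metric space in which edges have length $1$ and
non-edges have length $2$. Let $H$ be a graph on $h=2m$ vertices which
form an $m$-ladder, where $m=m(p,2/\alpha)$. By Lemma~\ref{lem:ladder},
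$H$ does not $\alpha$-embed into $\ell_p$.

Put $\eta=1/(10h^2)$, and let $G$ be a random graph on $[n]$ with edge
probability $\pi=n^{-2\eta}$. A $Q$, $QS$ or $SQ$ space of $G$ is a
family of disjoint nonempty sets. Two of them are at distance $1$ if an
edge joins them, and at distance $2$ otherwise. If the family has at
least $n^{1-\eta}$ members, then $N=\lceil n^{1-\eta}/2\rceil$ of them
have size at most $2n^\eta$.

Fix $N$ such sets. Their pairs are joined independently. For large $n$
each pair is joined with probability at least $\pi$, and is not joined
with probability at least $(1-\pi)^{4/\pi}\ge\pi$. Take a maximal
collection of $h$-element subfamilies no two of which share a pair. By
Tur\'an's theorem it has at least $c_hN^2$ members. Independently, each
is isometric to $H$ with probability at least $\pi^{h^2/2}=n^{-1/10}$.
So the probability that none is isometric to $H$ is at most
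$\exp(-c_hN^2n^{-1/10})\le\exp(-n^{3/2})$. There are at most $(n+1)^n$
choices of the $N$ sets, and a union bound finishes the proof.
\end{proof}

\section{Gluing Subsets of $L_p$}\label{section:gluing}

From now on $2<p<\infty$ is fixed, and
$$
\kappa=1-2^{2-p}\in(0,1).
$$
The assumption $p>2$ is used only through $\kappa>0$. We work with
$p$th powers of distances, since these add under direct sums. A
\emph{kernel} on a finite set $S$ is a symmetric non-negative function
$\rho$ on pairs of distinct points of $S$.

\begin{definition}\label{def:K}
For $u,v\ge0$ write $\rho\in\K(u,v)$ if there are mean zero,
$\{-1,1\}$-valued random variables $(\xi_x)_{x\in S}$, and vectors
$(g_x)_{x\in S}$ in some $L_p(\mu)$, such that
$$
\|g_x\|_p^p=\frac v2,\qquad
\rho(x,y)=2u\Pr(\xi_x\ne\xi_y)+\|g_x-g_y\|_p^p\quad(x\ne y).
$$
For $b>0$ and $0\le\theta\le1$, we call $(S,\rho)$
\emph{$(b,\theta)$-admissible} if $\rho\in\K((1-\theta)b,\theta b)$.
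\end{definition}

Since $\|\xi_x-\xi_y\|_p^p=2^p\Pr(\xi_x\ne\xi_y)$, in this case
$(S,\rho^{1/p})$ embeds isometrically into $\ell_p$. Membership in
$\K(u,v)$ passes to subsets, and a single point belongs to every
$\K(u,v)$.

\begin{lemma}\label{lem:basic}
The following assertions hold.

\smallskip\noindent{\bf a)} $\K(u,v)\subseteq\K(u',v')$ when $u\le u'$ and
$v\le v'$.

\smallskip\noindent{\bf b)} $\K(u,v)\subseteq\K(u-t,v+(1-\kappa)t)$ for
$0\le t\le u$.

\smallskip\noindent{\bf c)} If $S$ is partitioned into sets on each of
which $\rho\in\K(u,v)$, and $\rho=u+v$ between different sets, then
$\rho\in\K(u,v)$ on $S$.

\smallskip\noindent{\bf d)} If $\eta\ge 0$ and
$\theta'+\eta/\kappa\le\theta\le1$, then every
$((1+\eta)b,\theta')$-admissible set is $(b,\theta)$-admissible.
\end{lemma}

\begin{proof}
To increase $u$, replace all the signs by one common symmetric sign
with probability $1-u/u'$. To increase $v$, append the same vector to
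every $g_x$. This proves {\bf a)}. For {\bf b)}, replace $g_x$ by
$g_x\oplus(2^{1-p}t)^{1/p}\xi_x$. For {\bf c)}, give different sets
independent signs and disjointly supported vectors.

For {\bf d)} we may take $b=1$. Then $u=(1-\theta')(1+\eta)$ and
$v=\theta'(1+\eta)$. Apply {\bf b)} with $t=u-(1-\theta)$. Since
$t\ge\theta-\theta'\ge\eta/\kappa$, we have
$v+(1-\kappa)t=\theta+\eta-\kappa t\le\theta$. Now apply {\bf a)}.
\end{proof}

For a partition $\mathcal P$, let $\delta_{\mathcal P}$ be the kernel
which is $1$ between different parts and $0$ within parts. By {\bf c)},
$\delta_{\mathcal P}\in\K(0,1)$. The constant kernel $1$ belongs to
$\K(1,0)\subseteq\K(0,1-\kappa)$, so {\bf c)} also gives
\begin{equation}\label{eq:negative}
1-\kappa\delta_{\mathcal P}\in\K(0,1-\kappa).
\end{equation}

\begin{remark}\label{rem:bipartite}
For a partition into two parts, (\ref{eq:negative}) shows that every
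complete bipartite graph $2^{2/p}$-embeds into $\ell_p$.
\end{remark}

The next lemma uses the dyadic decomposition of a triangular matrix,
familiar from the work of Kwapie\'n and Pe{\l}czy\'nski~\cite{kp}.

\begin{lemma}\label{lem:triangle}
If $N\le2^\ell$ and $t_1,\ldots,t_N\in[0,1]$, then the kernel
$\ell/\kappa+t_{\min\{i,j\}}$ on $[N]$ belongs to $\K(0,\ell/\kappa)$.
\end{lemma}

\begin{proof}
If $\rho\in\K(0,v)$, $\rho'\in\K(0,v')$ and $c,c'\ge0$, then a direct
sum shows that $c\rho+c'\rho'\in\K(0,cv+c'v')$. So by convexity we may
assume that $t_i\in\{0,1\}$. We may also assume that $N=2^\ell$.

Fix $h\in[\ell]$ and cut $[N]$ into consecutive intervals of length
$2^h$. In each interval let $I$ be the set of $i$ in the left half with
$t_i=1$, and let $J$ be the right half. Let $\mathcal P_h$ be the
partition into the sets $I\cup J$ and singletons, and let
$\mathcal P_h'$ be obtained from it by separating each $I$ from its
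$J$. A pair $i<j$ lies in opposite halves of a common interval for
exactly one $h$. Hence
$$
\frac\ell\kappa+t_{\min\{i,j\}}=\sum_{h=1}^\ell
\left[\frac{1-\kappa\delta_{\mathcal P_h}(i,j)}{\kappa}+\delta_{\mathcal P_h'}(i,j)\right].
$$
By (\ref{eq:negative}) each summand belongs to $\K(0,1/\kappa)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $S$ be partitioned into $B_1,\ldots,B_N$, where $N\le2^\ell$, and
let $w,\eta\ge0$. Suppose that each $B_i$ is
$((1+\eta)b,\theta')$-admissible, and that there are
$b_i\in[b,(1+w)b]$ such that $\rho=b_i$ on $B_i\times B_j$ whenever
$i<j$. If
$$
\theta'+\frac{2\eta}{\kappa}+\frac{3w\ell}{\kappa^2}\le\theta\le1,
$$
then $S$ is $(b,\theta)$-admissible.
\end{lemma}

\begin{proof}
Put $\lambda=w\ell/\kappa\le1/3$, $b'=(1-\lambda)b$ and
$\theta''=\theta'+2(\eta+\lambda)/\kappa$. Since
$(1+\eta)b\le(1+2\eta+2\lambda)b'$, Lemma~\ref{lem:basic} shows that
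each $B_i$ is $(b',\theta'')$-admissible. By part {\bf c)} of that
lemma, so is $S$ with the kernel $\rho'$ which equals $\rho$ inside
the $B_i$ and equals $b'$ between them.

Multiplying the kernel of Lemma~\ref{lem:triangle} by $wb$, we find
vectors $h_i$ with
$$
\|h_i\|_p^p=\frac{\lambda b}2,\qquad
\|h_i-h_j\|_p^p=\lambda b+b_i-b=b_i-b'\quad(i<j).
$$
In the representation of $\rho'$, append $h_i$ to $g_x$ for every
$x\in B_i$. This gives $\rho\in\K((1-\theta'')b',\theta''b'+\lambda b)$.
The two parameters sum to $b$, and the second is at most
$(\theta''+\lambda)b\le\theta b$. Part {\bf d)} of
Lemma~\ref{lem:basic}, with $\eta=0$, completes the proof.
\end{proof}

\section{Lower Bounds}\label{section:lower}

Fix an integer $r\ge100$. In a finite metric space $(M,d)$ round the
distances between distinct points to
$$
\bar d=2^{\lfloor r\log_2d\rfloor/r},\qquad\text{so that}\qquad
\bar d\le d<2^{1/r}\bar d.
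$$
The values of $\bar d$ are called \emph{levels}. Admissibility of a
subset of $M$ always refers to the kernel $\bar d^{\,p}$. An admissible
set therefore $2^{1/r}$-embeds into $\ell_p$. A \emph{tuple} is an
ordered tuple of distinct points.

\begin{definition}\label{def:tau}
A level $a$ is \emph{frequent} in $Y\subseteq M$ if at least
$|Y|^2/(10r)$ ordered pairs in $Y$ have $\bar d=a$. For $L\ge0$, let
$\tau(Y,L)$ be the maximum of $\diam(Y)/32$ and of all the levels which
are frequent in some $Z\subseteq Y$ with $|Z|\ge r^{-L}|Y|$.
\end{definition}

The function $\tau(Y,\cdot)$ is non-decreasing, with values in
$[\diam(Y)/32,\diam(Y)]$. Moreover,
\begin{equation}\label{eq:tau}
Z\subseteq Y,\quad|Z|\ge r^{-t}|Y|\quad\Longrightarrow\quad
\tau(Z,L)\le\tau(Y,L+t).
\end{equation}

\begin{lemma}\label{lem:dichotomy}
If $|Y|\ge3$, then one of the following holds.

\smallskip\noindent{\bf (i)} There is $Y'\subseteq Y$ with
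$|Y'|\ge|Y|/2$ in which some level $a\ge\diam(Y')/32$ is frequent.

\smallskip\noindent{\bf (ii)} For at least $|Y|/2$ points $x\in Y$ there
are a level $a$ and a set $Y_x\subseteq Y\setminus\{x\}$ such that
$|Y_x|\ge|Y|/(4r)$, $\bar d(x,\cdot)=a$ on $Y_x$, and
$\diam(Y_x)\le a/3$.
\end{lemma}

\begin{proof}
Let $t>0$ be the least radius of a closed ball in $Y$ containing at
least $|Y|/2$ points, and let $Y'$ be such a ball. Suppose that every
ball of radius $t/8$ centered in $Y'$ contains at most half of $Y'$.
Then at least half of the ordered pairs in $Y'$ have distance in
$(t/8,2t]$. These pairs use at most $5r$ levels, all at least $t/16$,
so {\bf (i)} holds.

Otherwise some ball $Z\subseteq Y$ of radius $t/8$, with center $z$, has
$|Z|\ge|Y|/4$. By the minimality of $t$, at least $|Y|/2$ points $x$
satisfy $d(x,z)\ge t$. For such $x$ the distances to points of $Z$ lie
between $\frac78d(x,z)$ and $\frac98d(x,z)$. They use at most $r$
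levels, all at least $3t/4\ge3\diam(Z)$. The most common of these levels
gives {\bf (ii)}.
\end{proof}

We now fix the parameters of the induction. For an integer $s\ge120$
define
\begin{gather*}
m=\lceil s^{1/4}\rceil,\qquad q=\lfloor s/40\rfloor,\qquad
\ell=\left\lceil\log_2\big(2s(7s)^m+2\big)\right\rceil,\\
w=8^{p/q}-1,\qquad\eta=8^{p/q}32^{p/m}-1.
\end{gather*}
Then $w=O(1/s)$, $\eta=O(s^{-1/4})$ and $\ell=O(s^{1/4}\log s)$, with
constants depending only on $p$. So
$2\eta/\kappa+3w\ell/\kappa^2\le C(p)s^{-1/4}$. Choose an integer
$s_0=s_0(p)\ge120$ with $(1-2^{-1/4})s_0^{1/4}\ge C(p)$, and put
$\theta_s=(s_0/s)^{1/4}$. For every $s\ge s_0$,
\begin{equation}\label{eq:theta}
\theta_{2s}+\frac{2\eta}\kappa+\frac{3w\ell}{\kappa^2}\le\theta_s\le1.
\end{equation}
It is essential that $s_0$ does not depend on $r$.

\begin{definition}\label{def:H}
For an integer $s\ge s_0$, let $H(s)$ be the following statement. If $k$
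is large enough in terms of $p,r,s$, then every finite metric space $M$
with $|M|\ge r^{sk}$ has at least $(r^{-sk}|M|)^k$ tuples of length $k$
which are $(\tau(M,sk)^p,\theta_s)$-admissible.
\end{definition}

We need many tuples, and not just one, in order to find tuples with
many common neighbors. For a tuple $B$ in $Y$, write
$$
N_a(B)=\{y\in Y\setminus B;\ \bar d(x,y)=a\text{ for all }x\in B\}.
$$

\begin{lemma}\label{lem:drc}
Assume $H(s)$, and let $u$ be large enough in terms of $p,r,s$. Suppose
that $|Y|\ge r^{3su}$ and that $a$ is frequent in $Y$. Then at least
$(r^{-5su}|Y|)^u$ tuples $B$ of length $u$ in $Y$ are
$(\tau(Y,3su)^p,\theta_s)$-admissible and satisfy
$|N_a(B)|\ge r^{-5u}|Y|$.
\end{lemma}

\begin{proof}
Put $t=su$, and let $\mathcal G$ be the set of
$(\tau(Y,3t)^p,\theta_s)$-admissible $u$-tuples in $Y$. Choose
$y_1,\ldots,y_t\in Y$ independently and uniformly, and let
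$Z=\bigcap_iN_a(y_i)$. By Jensen's inequality,
$$
\E|Z|=\sum_{x\in Y}\left(\frac{|N_a(x)|}{|Y|}\right)^t
\ge(10r)^{-t}|Y|\ge2r^{-2t}|Y|.
$$
So with probability at least $r^{-2t}$ we have
$|Z|\ge r^{-2t}|Y|\ge r^t$. In that case $H(s)$ and (\ref{eq:tau}) show
that $Z$ contains at least $(r^{-3t}|Y|)^u$ members of $\mathcal G$.
Therefore, for $u\ge2$,
$$
\sum_{B\in\mathcal G}\left(\frac{|N_a(B)|}{|Y|}\right)^t
=\E|\mathcal G\cap Z^u|\ge r^{-2t}(r^{-3t}|Y|)^u\ge r^{-4tu}|Y|^u.
$$
The tuples with $|N_a(B)|<r^{-5u}|Y|$ contribute at most
$r^{-5tu}|Y|^u$ to this sum. Every other tuple contributes at most $1$,
so there are at least $r^{-5tu}|Y|^u$ of them.
\end{proof}

\begin{proposition}\label{prop:induction}
Let $s\ge s_0$. If $s\ge120r$, or if $H(2s)$ holds, then $H(s)$ holds.
\end{proposition}

\begin{proof}
Let $k$ be large and $|M|\ge r^{sk}$. Put
$$
u_j=(7s)^j\left\lfloor\frac k{(7s)^m}\right\rfloor\qquad(0\le j\le m).
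$$
One step of the construction is described by the following claim.

\begin{claim}\label{claim:step}
Let $Y\subseteq M$ with $|Y|\ge r^{-sk/2}|M|$. There are an integer
$1\le u\le k/7$ and a collection of at least $(r^{-2k}|Y|)^u$ tuples of
length $u$ in $Y$ with the following property. For each $B$ in the
collection there are a level $a$ and a set $Y_B\subseteq Y\setminus B$
such that $|Y_B|\ge r^{-7u}|Y|$, $\bar d=a$ on $B\times Y_B$, and one of
the following holds.

\smallskip\noindent{\bf (A)} $u=1$ and $\diam(Y_B)\le a/3$.

\smallskip\noindent{\bf (B)} $a\le\tau(M,sk)$ and $B$ is
$(32^{p/m}a^p,\theta_{2s})$-admissible. If $s<120r$, then also
$u\ge u_0$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:dichotomy}. Case {\bf (ii)} gives {\bf (A)}, so let
$Y'$ be as in case {\bf (i)}.

If $s\ge120r$, let $a$ be frequent in $Y'$. At least $|Y'|/(20r)$ points
of $Y'$ have at least $|Y'|/(20r)$ points at level $a$ from them. As
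$|Y'|/(20r)\ge r^{-2}|Y|$, these points give {\bf (B)} with $u=1$.

If $s<120r$, then $H(2s)$ holds. The numbers
$\tau(Y',u_0)\le\cdots\le\tau(Y',u_m)$ are within a factor $32$ of each
other. Hence for some $j<m$,
$$
\tau(Y',u_{j+1})\le32^{1/m}\tau(Y',u_j).
$$
Put $u=u_j\le k/(7s)$ and $a=\tau(Y',u)$. By {\bf (i)} the maximum
defining $a$ is attained by a level. So $a$ is frequent in a set
$Y''\subseteq Y'$ with
$$
|Y''|\ge r^{-u}|Y'|\ge r^{-2u}|Y|\ge r^{-sk/2-k}|M|.
$$
In particular $a\le\tau(M,sk)$ and $|Y''|\ge r^k\ge r^{6su}$.

Apply Lemma~\ref{lem:drc} to $Y''$, with $2s$ in place of $s$; this is
allowed because $u\ge u_0\to\infty$ as $k\to\infty$. The number of
tuples obtained is at least
$$
(r^{-(10s+2)u}|Y|)^u\ge(r^{-2k}|Y|)^u.
$$
Each has at least $r^{-5u}|Y''|\ge r^{-7u}|Y|$ common neighbors at level
$a$. Each is admissible as required, since by (\ref{eq:tau}),
$$
\tau(Y'',6su)\le\tau(Y',7su)\le32^{1/m}a. \qedhere
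$$
\end{proof}

\noindent{\bf A random chain of blocks.}
Fix one collection as in Claim~\ref{claim:step} for each $Y$. Start with
$M_0=M$. Given $M_{i-1}$, choose a block $B_i$ uniformly from its
collection, let $a_i$ be the associated level, and put
$M_i=(M_{i-1})_{B_i}$. Stop as soon as the blocks contain at least
$sk/20$ points in total. Before that time $|M_i|\ge r^{-7sk/20}|M|$, so
the claim applies at every step. The blocks are disjoint, and contain at
most $sk$ points in total. For $i<j$ we have
\begin{equation}\label{eq:chain}
\bar d=a_i\ \text{ on }B_i\times B_j,\qquad a_j\le\diam(M_i)<4a_i.
\end{equation}
The last inequality holds because $M_i$ is within distance less than
$2a_i$ of a point of $B_i$.

After a step of type {\bf (A)} with level $a_i$, all later levels are at
most $a_i/3$. So at most four such steps have $a_i>\diam(M)/32$. Discard
their blocks, which are single points. Every remaining block has
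$a_i\le\tau(M,sk)$.

\medskip
\noindent{\bf An admissible subset.}
Call the intervals $W_h=[8^{h/q},8^{(h+1)/q})$, $h\in\mathbb Z$,
\emph{windows}, and classify the remaining blocks by the residue modulo
$q$ of the index of the window containing $a_i$. Some class contains at
least $(sk/20-4)/q\ge k$ points. Let $S$ be the union of its blocks. We
show that $S$ is $(\tau(M,sk)^p,\theta_s)$-admissible.

Group the blocks of $S$ according to their windows. Since $q\ge3$, levels
from different groups differ by a factor greater than $4$. By
(\ref{eq:chain}) the groups therefore occur one after another in the
chain, in decreasing order of their windows. To each group attach the
number $b$, the $p$th power of its least level. We prove, starting from
the last group, that the union of a group with all the later groups is
$(b,\theta_s)$-admissible.

Fix a group. Its blocks satisfy $a_i^p\in[b,(1+w)b]$. Each of them is
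$((1+\eta)b,\theta_{2s})$-admissible, either by {\bf (B)} or because it
is a single point. Let $T$ be the union of the later groups. If $T$ is
nonempty, then by induction it is $(b^*,\theta_s)$-admissible for some
$b^*\le4^{-p}b\le b/16$. Since $\theta_{2s}=2^{-1/4}\theta_s\le15/16$,
the kernel of $T$ belongs to
$$
\K\left(\frac b{16},\frac{\theta_sb}{16}\right)\subseteq
\K\big((1-\theta_{2s})b,\theta_{2s}b\big).
$$
Thus $T$ too is $((1+\eta)b,\theta_{2s})$-admissible. By
(\ref{eq:chain}) we may append it to the group as a last block.

Suppose that $s<120r$. The endpoints of a window have ratio at most $2$,
so the group has at most one block of type {\bf (A)}. It has at most
$sk/u_0\le2s(7s)^m$ blocks of type {\bf (B)}. Including $T$ there are at
most $2^\ell$ blocks, and Lemma~\ref{lem:chain} together with
(\ref{eq:theta}) shows that their union is $(b,\theta_s)$-admissible.

If $s\ge120r$, then $q\ge3r$ and a window contains at most one level. In
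this case Lemma~\ref{lem:chain} applies with $w=0$, whatever the number
of blocks, and gives the same conclusion.

The first group has $b\le\tau(M,sk)^p$, so $S$ is
$(\tau(M,sk)^p,\theta_s)$-admissible.

\medskip
\noindent{\bf Counting.}
List all the points of $B_1,B_2,\ldots$ in order, and let $X$ be the
tuple of the first $k$ points of the list which belong to $S$. This
random tuple is always admissible. It remains to show that no value of
$X$ has probability greater than $(r^{sk}/|M|)^k$.

Call the \emph{shape} of a run the sequence of block lengths, together
with the set of positions of $X$ in the list. The list has length at most
$sk$, so there are at most $4^{sk}$ shapes. Fix a shape and a value of
$X$. For each $i$ these prescribe the length $u$ of $B_i$ and some number
$v$ of its entries.

Condition on the earlier steps. They determine the length of $B_i$. If
this length is $u$, then $B_i$ is uniform on at least
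$$
(r^{-2k-sk/2}|M|)^u\ge(r^{-2sk/3}|M|)^u
$$
tuples, at most $|M|^{u-v}$ of which have the prescribed entries. So the
conditional probability that $B_i$ is as prescribed is at most
$r^{2sku/3}|M|^{-v}$. We use this bound for the blocks with $v>0$. Their
values of $v$ sum to $k$. Their lengths sum to at most $8k/7$, since all
but the last of them lie entirely in $X$. Summing over shapes, each value
of $X$ has probability at most
$$
4^{sk}\,r^{16sk^2/21}\,|M|^{-k}\le\left(\frac{r^{sk}}{|M|}\right)^k
$$
for large $k$. This proves $H(s)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $r=\lceil100/\e\rceil$, so that $2^{1/r}\le1+\e$ and
$\log r\le7\log(2/\e)$. By Proposition~\ref{prop:induction}, $H(2^is_0)$
holds when $2^is_0\ge120r$, and then for all $i\ge0$ by downward
induction. Apply $H(s_0)$ with $k=\lfloor\log n/(s_0\log r)\rfloor$. For
$n\ge n_0(p,\e)$, every $n$-point metric space has an admissible subset
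of size
$$
k\ge\frac1{14s_0(p)}\cdot\frac{\log n}{\log(2/\e)},
$$
and this subset $(1+\e)$-embeds into $\ell_p$.
\end{proof}

\begin{remark}
Let $X$ be an infinite dimensional Banach space, and let $q_X$ be the
infimum of its cotypes. By the Maurey--Pisier theorem~\cite{mp}, $X$
contains almost isometric copies of $\ell_{q_X}^N$ for all $N$. Hence the
lower bound in Theorem~\ref{thm:main} holds for embeddings into every $X$
with $q_X>2$, with a constant depending only on $q_X$.
\end{remark}

\end{document}
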